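\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Erd\H{o}s discrepancy along smooth differences\\ can be sublogarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Erd\H{o}s conjectured that every sequence of signs has a sum of size $\gg \log N$ along some progression $d,2d,\dots,nd$ in $[1,N]$. We show unconditionally that this fails, by a power of $\log N$, for progressions of smooth difference: there are signs all of whose sums with $y$-smooth difference are $\ll \log y+(\log N)^{3/4}$. Most large primes may also be allowed to divide $d$. The conjecture for unrestricted differences remains open.
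\end{abstract}

\section{Introduction}

Given a sequence $f$ with values in $\{-1,1\}$, consider its sums along homogeneous arithmetic progressions,
$$
S_f(d,n) := f(d)+f(2d)+\cdots+f(nd).
$$
In the 1930s Erd\H{o}s asked whether these sums must be unbounded (see \cite{E57}). Tao \cite{Tao}, building on the Polymath5 project, proved that they must. Their rate of growth is much less well understood. Erd\H{o}s conjectured (see \cite{E81}) that
\begin{equation}
\max_{dn\le N}|S_f(d,n)| \gg \log N \label{conj}
\end{equation}
for every $f$. The best lower bound we know of, due to McNamara \cite{McN}, is a small power of $\log\log N$.

The order $\log N$ is attained by an example studied by Borwein, Choi and Coons \cite{BCC}. Let $\chi$ be the non-principal character (mod $3$), and let $g$ be the completely multiplicative function with $g(3)=1$ and $g(p)=\chi(p)$ for $p\ne3$. In any interval, the integers exactly divisible by $3^j$ contribute $0$ or $\pm1$ to the sum of $g$. Hence for all $u\ge0$ and $v\ge1$,
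\begin{equation}
\sum_{u<n\le u+v} g(n) \ll \log 2v . \label{gsum}
\end{equation}
Sequences of unit vectors in a Hilbert space can have sums $\ll\sqrt{\log N}$ (see \cite{Tao}), but no sequence of signs is known to have sums $o(\log N)$. General theorems of discrepancy theory do not help directly, since Nikolov and Talwar \cite{NT} showed that the hereditary discrepancy of these progressions is as large as $N^{c/\log\log N}$.

Recall that $d$ is {\em $y$-smooth} if it has no prime factor exceeding $y$. Smooth differences are central on both sides of the problem. Tao's reduction to multiplicative functions tests $f$ only on products of powers of small primes, and the logarithm in (\ref{gsum}) is the price of keeping $g$ balanced along the powers of $3$. We show that smooth differences nevertheless do not force logarithmic growth.

\begin{thm}\label{smooth}
Given $2\le y\le N$, there is a function $f:\{1,\dots,N\}\to\{-1,1\}$ such that
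$$
|S_f(d,n)| \ll \log y+(\log N)^{3/4}
$$
whenever $d$ is $y$-smooth and $dn\le N$. The implied constant is absolute.
\end{thm}

\begin{cor}
If $y=N^{o(1)}$, there are signs on $\{1,\dots,N\}$ whose sums along all homogeneous progressions of $y$-smooth difference are $o(\log N)$.
\end{cor}

In particular, no argument which tests $f$ only on such differences can prove (\ref{conj}). One can also work with a single infinite sequence, and admit all but a thin set of the large primes.

\begin{thm}\label{infinite}
There are a function $f:\mathbb{N}\to\{-1,1\}$ and a set $\cP$ of primes with $\sum_{p\in\cP}1/p<\infty$ such that
$$
|S_f(d,n)| \ll (\log 2dn)^{3/4}
$$
for every $n$, and every $d$ which has no prime factor $p\in\cP$ with $p>\exp\big((\log d)^{3/4}\big)$. The implied constant is absolute.
\end{thm}

We stress that this falls short of disproving (\ref{conj}), as we have no control over the excluded differences. They form a set of density zero, and each of them has a large prime factor. The second property is the important one, because excluding multiples of a small prime can trivialize the problem: $(-1)^n$ has bounded sums along all odd differences.

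Our sequences are sparse perturbations of $g$. By (\ref{gsum}), the scales up to $v$ cost only $\log v$, so it is enough to cancel the contribution of the longer scales. To correct the progression of difference $d$ we change a few signs at integers $db$, where $b$ is built from primes which divide none of the differences under consideration. Such a change disturbs only the differences dividing $d$. On average, this disturbance is removed by M\"{o}bius inversion. What is left is rounding noise, which calls for further changes of sign, and the main task is to show that this cascade stays under control.

For that we need to bound the tail of a martingale by a high moment of its conditional variance, even when the variance is extremely small. In Section \ref{martingale} we prove:

\begin{lem}\label{tail}
There is an absolute constant $C_1$ with the following property. Let $S$ be the sum of finitely many real martingale differences, each at most $12$ in absolute value, and suppose that their conditional variances add up to at most the random variable $Q$. If $r\ge2$, $0<\delta<e^{-e}$ and $t\ge C_1r^{3/2}\log\log(1/\delta)$, then
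$$
\Prob(|S|>t)\le \Big(\frac{C_1r}{t^2}\Big)^r\,\E Q^r+\delta .
$$
\end{lem}

We also need enough places at which to change signs. Given positive integers $H\le N$, call a set $\cP$ of primes {\em $(H,N)$-ample} if $3\notin\cP$ and the following holds. In every block of $H$ consecutive integers in $[1,N]$, each of the classes $1$ and $2$ (mod $3$) contains at least $H\exp(-\sqrt{\log N})$ integers all of whose prime factors lie in $\cP$. The heart of the paper is the next lemma, proved in Section \ref{main}.

\begin{lem}\label{construction}
Let $N$ be large and let $\cP$ be $(H,N)$-ample. There is a function $f:\{1,\dots,N\}\to\{-1,1\}$ such that
$$
|S_f(d,n)|\ll \log H+(\log N)^{3/4}
$$
whenever $dn\le N$ and $d$ has no prime factor in $\cP$. The implied constant is absolute.
\end{lem}

Ample sets are supplied by the sieve. In Section \ref{sieve} we deduce:

\begin{lem}\label{ample}
There is an absolute constant $B\ge1$ such that the following holds whenever $y$ is large and $H:=\lceil y^B\rceil\le N$.
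\begin{enumerate}
\item The set of primes in $(y,N]$ is $(H,N)$-ample.
\item If $y=\exp\big((\log N)^{3/4}\big)$, this set has an $(H,N)$-ample subset $\cP$ with
$$
\sum_{p\in\cP}\frac1p\le\exp\Big(-\tfrac13(\log N)^{1/4}\Big).
$$
\end{enumerate}
\end{lem}

Theorems \ref{smooth} and \ref{infinite} are derived from these lemmas in Section \ref{final}.

\section{The size of a martingale}\label{martingale}

We start from the Burkholder--Rosenthal inequality, with the dependence on the exponent found by Hitczenko \cite{Hit} and Pinelis.

\begin{thmA}[\cite{Pin}, Theorem 4.1]
Let $S=\sum_i\Delta_i$ be a finite sum of real martingale differences, and let $Q$ be the sum of their conditional variances. For $q\ge2$,
$$
\|S\|_q\ll \sqrt q\,\|Q^{1/2}\|_q+q\,\big\|\max_i|\Delta_i|\big\|_q ,
$$
with an absolute implied constant.
\end{thmA}

When $Q$ is tiny the second term is too large for our purposes. We therefore first wait for the martingale to move several times, which is then very unlikely.

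\begin{proof}[Proof of Lemma \ref{tail}]
Let $\tau_0=0$, and let $\tau_j$ be the first time after $\tau_{j-1}$ at which the martingale differs by at least $\sqrt r$ from its value at $\tau_{j-1}$. If there is no such time, put $\tau_j=\infty$. Let $A_j$ be the event $\tau_j<\infty$. Taking the second moment of the increment between $\tau_{j-1}$ and $\tau_j$ and applying H\"{o}lder's inequality, we get
$$
r\,\Prob(A_j)\le \E\big(Q\,1_{A_{j-1}}\big)\le\|Q\|_r\,\Prob(A_{j-1})^{1-1/r}.
$$
Put $\theta:=\max(\|Q\|_r/r,\ \delta^{1/r})$. Then
$$
\theta^{-r}\Prob(A_j)\le\big(\theta^{-r}\Prob(A_{j-1})\big)^{1-1/r},
\qquad \theta^{-r}\Prob(A_0)\le1/\delta .
$$
With $k:=\lceil r\log\log(1/\delta)\rceil$ it follows that $\Prob(A_k)\le e\,\theta^r$.

Up to time $\tau_k$ the martingale is at most $k(\sqrt r+12)\le t/2$ in absolute value, provided $C_1$ is large. Let $S'$ be the sum of the differences after $\tau_k$. These are bounded by $12\cdot1_{A_k}$, so Theorem A gives
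$$
\|S'\|_{2r}\ll\sqrt{r\|Q\|_r}+r\,\Prob(A_k)^{1/(2r)}\ll r\sqrt\theta .
$$
By Markov's inequality, for some absolute constant $C$,
$$
\Prob(|S|>t)\le\Prob(|S'|>t/2)\le\Big(\frac{Cr^2\theta}{t^2}\Big)^r
\le\Big(\frac{Cr}{t^2}\Big)^r\E Q^r+\Big(\frac{Cr^2}{t^2}\Big)^r\delta .
$$
Since $t^2\ge Cr^2$ when $C_1$ is large, this proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{construction}}\label{main}

Write $\Lambda:=\log N$, and fix the parameters
$$
\eta:=\Lambda^{-1/4},\qquad r:=\lceil\Lambda^{1/4}\rceil,\qquad T:=C_0\Lambda^{3/4},\qquad \delta:=\exp(-\Lambda^2),
$$
$$
W:=\exp(\Lambda^{1/2}),\qquad K:=\exp(2\Lambda^{3/4}),\qquad L:=HK\exp(10\Lambda^{3/4}).
$$
Here $C_0$ is a large absolute constant to be chosen later, and $N$ is large in terms of $C_0$. Note that $K^\eta=W^2$. All $o(\cdot)$ estimates refer to $N\to\infty$ and are uniform in the other variables.

Let $\cA$ be the set of positive integers up to $N$ with no prime factor in $\cP$. Each $n\le N$ is uniquely $ab$, with $a\in\cA$ and $b$ composed of primes from $\cP$. We say that $n$ lies in {\em layer} $a$. If $d\in\cA$, then $d\mid n$ if and only if $d\mid a$. Below, a sum over $k$ of terms indexed by $dk$ is always restricted to $dk\in\cA$.

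\subsection{The construction}

We treat the elements $d\in\cA$ in decreasing order. At stage $d$ we first define a continuous piecewise linear function $P_d$ on $[0,N]$, with $P_d(0)=0$, in terms of the earlier stages. It is the amount to be subtracted from the sums of difference $d$. We then set
$$
U_d:=-\sum_k\mu(k)P_{dk},
$$
and define $f$ on layer $d$ by a random rounding of $U_d$. By M\"{o}bius inversion,
\begin{equation}
\sum_kU_{dk}=-P_d\qquad(d\in\cA). \label{mobius}
\end{equation}

\medskip\noindent{\em The rounding.} Suppose $U_a$ is known. Cut $(0,N]$ into consecutive {\em cells} of length $aH$, the last of which may be incomplete. For a cell $J$ put $u_J:=\int_JU_a'$ if $J$ is complete and this integral lies in $[-1,1]$. Otherwise put $u_J:=0$.

We select cells by systematic sampling (see Madow \cite{Mad}). Go through the cells with $u_J>0$ from left to right, keeping a running total of $|u_J|/2$. Select a cell whenever the total passes a point of $\xi+\mathbb{Z}$, where $\xi$ is uniform in $[0,1)$. Do the same for the cells with $u_J<0$. Thus $J$ is selected with probability $|u_J|/2$. In any initial segment of either list, the number of selected cells is within $1$ of its mean.

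In each selected cell, choose uniformly one integer $n$ of layer $a$ with $g(n)=-\operatorname{sgn}u_J$, and put $f(n):=-g(n)$. Since $g(ab)=g(a)\chi(b)$ and $\cP$ is ample, there are at least $H/W$ candidates. On the rest of layer $a$ put $f:=g$.

For $n$ in layer $a$, let $z(n):=|f(n)-g(n)|\in\{0,2\}$, and let $w(n)$ be the expectation of $z(n)$ given the earlier stages. Let $w_a$ be the measure with mass $w(n)$ at each $n$ of layer $a$. Then for every cell $J$,
\begin{equation}
w_a(J)=|u_J|,\qquad w(n)\le|u_J|\,W/H\quad\text{for $n\in J$ in layer $a$}. \label{atoms}
\end{equation}
For $X\ge0$ define, with each sum over the $n\le X$ in layer $a$,
\begin{align*}
V_a(X)&:=-\sum g(n)w(n),\\
M_a(X)&:=-\sum g(n)\big(z(n)-w(n)\big),\\
M_a^*(X)&:=\sum\big(z(n)-w(n)\big).
\end{align*}
The sum of $f-g$ over these $n$ is $V_a(X)+M_a(X)$. The cells of either sign which lie entirely before $X$ contribute at most $2$ to $M_a(X)$ or $M_a^*(X)$, and so does the cell containing $X$. Therefore
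\begin{equation}
|M_a|\le6,\qquad|M_a^*|\le6. \label{six}
\end{equation}
Consequently, the increment of either function over an interval $I=(X_1,X_2]$ is at most $12$ in absolute value. Given the earlier stages, it has mean zero and mean absolute value at most $2w_a(I)$. Its conditional variance is thus at most $24w_a(I)$.

\medskip\noindent{\em The function $P_d$.} Put
$$
s_d:=\frac{1}{L\,d^{1+\eta}},\qquad m:=\lceil\log_2T\rceil .
$$
A {\em scale} is a number $\ell=2^jd$ with $j\ge0$. Let $\cD(\ell)$ be the family of intervals $(i\ell,(i+1)\ell]$, $i\in\mathbb{Z}$, which meet $(0,N]$. Let $\ell_0$ be the least scale $\ge dHK$, let $\ell_1:=2^m\ell_0$, and let $\ell_2$ be the least scale $\ge\Lambda^2/s_d$. Then
$$
\ell_1\le4TdHK<\ell_2\le N^3 .
$$
We take $P_d:=P^{(1)}+P^{(2)}+P^{(3)}$, where the three terms follow three different functions.

\begin{enumerate}
\item Let $G(X):=\sum_{n\le X,\ d\mid n}g(n)$. Then $P^{(1)}$ is the linear interpolant of $G$ at the multiples of $\ell_2$.

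\item Let $Z:=\sum_{k>1}M_{dk}$. Call an interval $(X_1,X_2]$ {\em bad} if it contains an $X$ with $|Z(X)-Z(X_1)|>5T$. Starting from $\cD(\ell_2)$, repeatedly bisect every bad interval of length greater than $\ell_1$. The function $P^{(2)}$ vanishes at $0$ and is linear on each interval of the resulting partition. Its increment there is that of $Z$ if the interval is not bad, and is $0$ if it is bad.

\item Let $\widetilde V$ be the linear interpolant of $\sum_{k>K}V_{dk}$ at the multiples of $\ell_0$. Then $P^{(3)}:=\widetilde V-\sum_{k>K}U_{dk}$.
\end{enumerate}

Only stages preceding $d$ are involved, so this defines a random sequence of signs $f$.

\subsection{The slope of $P_d$}

For a random function $F$ on $[0,N]$ and a random measure $\nu$ on $(0,N]$, write
$$
\|F\|:=\Big(\frac1N\,\E\int_0^N|F|^r\Big)^{1/r},\qquad
[\nu]_\ell:=\Big(\frac{\ell^{1-r}}{N}\sum_{I\in\cD(\ell)}\E\,\nu(I)^r\Big)^{1/r}.
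$$
Both satisfy the triangle inequality. By convexity $[\nu]_{2\ell}\le[\nu]_\ell$, and $[\nu]_\ell\le\|F\|$ if $\nu$ has density $|F|$.

\begin{prop}\label{slope}
If $C_0$ is large enough, then $\|P_d'\|\le s_d$ for every $d\in\cA$.
\end{prop}

\begin{proof}
We use downward induction on $d$. Since $\zeta(1+\eta)\le2/\eta$, the inductive hypothesis gives
\begin{equation}
\|U_a'\|\le2s_a/\eta \label{U}
\end{equation}
for every $a>d$ in $\cA$.

We first estimate the mass $\nu:=\sum_{k>1}w_{dk}$ on the multiples of $d$. If $1<k\le K$, the cells of layer $dk$ have length at most $\ell_0$. For $I\in\cD(\ell_0)$, the mass $w_{dk}(I)$ is therefore at most the integral of $|U_{dk}'|$ over $I$ and its two neighbours, intersected with $(0,N]$. Thus $[w_{dk}]_{\ell_0}\le3\|U_{dk}'\|$, and these $k$ contribute at most $12s_d/\eta^2$ to $[\nu]_{\ell_0}$.

Next consider $\nu':=\sum_{k>K}w_{dk}$. By (\ref{atoms}) and H\"{o}lder's inequality, for each cell $J$ of layer $a$ we have
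$$
\sum_{\substack{n\in J\\ n\text{ in layer }a}}w(n)^r\le|u_J|^r(W/H)^{r-1}\le(aW)^{r-1}\int_J|U_a'|^r .
$$
An interval of $\cD(d)$ contains just one multiple of $d$, and this lies in at most one layer. Hence
$$
[\nu']_d^{\,r}\le\sum_{k>K}(kW)^{r-1}\|U_{dk}'\|^r
\le\Big(\frac{2Ws_d}{\eta K^\eta}\Big)^r\sum_{k\le N}\frac1k ,
$$
so that $[\nu']_d=o(s_d)$. Altogether,
\begin{equation}
[\nu]_\ell\le\rho:=13s_d/\eta^2\qquad\text{for all scales }\ell\ge\ell_0. \label{mass}
\end{equation}

Two of the three parts of $P_d$ are now easy. By (\ref{gsum}), the slope of $P^{(1)}$ is everywhere $\ll\Lambda/\ell_2=o(s_d)$. Also
$$
\|(P^{(3)})'\|\le[\nu']_{\ell_0}+\sum_{k>K}\|U_{dk}'\|\le o(s_d)+\frac{4s_d}{\eta^2K^\eta}=o(s_d).
$$

For $P^{(2)}$ we count bad intervals by the usual dyadic chaining. Let $I\in\cD(\ell)$ with $\ell_1\le\ell\le\ell_2$, and put $Z^*:=\sum_{k>1}M_{dk}^*$. An initial segment of $I$ consists of at most one dyadic subinterval of each length $2^{-j}\ell$, $0\le j\le m$, followed by part of a dyadic subinterval $I''$ of length $2^{-m}\ell$. The total variation of $Z$ on $I''$ is at most $2\nu(I'')$ plus the increment of $Z^*$ over $I''$. Since $\sum_j(j+1)^{-2}<2$, if $I$ is bad then one of the following occurs:
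\begin{itemize}
\item for some $j\le m$, the increment of $Z$ over a dyadic subinterval of length $2^{-j}\ell$ exceeds $T/(j+1)^2$ in absolute value;
\item the increment of $Z^*$ over a dyadic subinterval of length $2^{-m}\ell$ exceeds $T$;
\item a dyadic subinterval of length $2^{-m}\ell$ has $\nu$-measure greater than $T$.
\end{itemize}

The increment of $Z$ or $Z^*$ over a fixed interval $I'$ is a sum of martingale differences indexed by the stages. Lemma \ref{tail} applies to it with $Q=24\nu(I')$, because
$$
r^{3/2}\log\log(1/\delta)\ll\Lambda^{3/8}\log\Lambda=o\big(T/(m+1)^2\big).
$$
For the third event we use Markov's inequality. All the lengths $2^{-j}\ell$ are at least $\ell_0$, so (\ref{mass}) gives
$$
\sum_{I'\in\cD(2^{-j}\ell)}\E\,\nu(I')^r\le\frac{2^jN}{\ell}\,(2^{-j}\ell\rho)^r .
$$
The expected number of bad intervals in $\cD(\ell)$ is therefore at most
$$
2\sum_{j=0}^m\frac{2^jN}{\ell}\Big(\frac{24C_1r(j+1)^4\,2^{-j}\ell\rho}{T^2}\Big)^r
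+\frac{2^mN}{\ell}\Big(\frac{2^{-m}\ell\rho}{T}\Big)^r+N^2\delta .
$$
Now $2^j\le2^{jr/2}$, the series $\sum_j(j+1)^42^{-j/2}$ converges, and $T\le2^m\le2^r$. Thus
\begin{equation}
\sum_{I\in\cD(\ell)}\Prob(I\text{ is bad})\le\frac N\ell\Big(\frac{C_2r\ell\rho}{T^2}\Big)^r+N^2\delta , \label{bad}
\end{equation}
where $C_2$ is absolute and does not depend on $C_0$.

On an interval of length $\ell_2$ which is not bisected, $|(P^{(2)})'|\le5T/\ell_2$. Every other interval of the partition is half of a bad interval of some length $\ell$, and there $|(P^{(2)})'|\le10T/\ell$. There are at most $5\Lambda$ scales up to $\ell_2$, so (\ref{bad}) yields
$$
\|(P^{(2)})'\|^r\le\Big(\frac{5T}{\ell_2}\Big)^r+5\Lambda\Big(\frac{10C_2r\rho}{T}\Big)^r+5\Lambda N^4\delta\Big(\frac{10T}{d}\Big)^r .
$$
The first and last terms have $r$th roots which are $o(s_d)$. For the last, use $\delta^{1/r}\le\exp(-\Lambda^{3/2})$ and $ds_d\ge N^{-2}$. Moreover $(5\Lambda)^{1/r}\le2$, and
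$$
\frac{r\rho}{T}=\frac{13r}{\eta^2T}\,s_d\le\frac{26}{C_0}\,s_d .
$$
Taking $C_0\ge1040\,C_2$ gives $\|(P^{(2)})'\|\le(\frac12+o(1))s_d$. Adding the three parts completes the induction.
\end{proof}

In particular, (\ref{U}), (\ref{mass}) and (\ref{bad}) hold for all $a,d\in\cA$.

\subsection{Completion of the proof}

We claim that with probability $1-o(1)$ the following hold for all $a,d\in\cA$:
\begin{enumerate}
\item[(i)] $\int_J|U_a'|\le1/K$ for every cell $J$ of layer $a$;
\item[(ii)] at stage $d$, no interval of $\cD(\ell_1)$ is bad;
\item[(iii)] at stage $d$, $\nu(I)\le1$ for every $I\in\cD(\ell_0)$.
\end{enumerate}
For a given $a$, the inequalities of H\"{o}lder and Markov show that (i) fails with probability at most
$$
K^r(aH)^{r-1}N\|U_a'\|^r\le N\Big(\frac{2HK}{\eta L}\Big)^r .
$$
For a given $d$, by (\ref{bad}) and (\ref{mass}), the other two fail with probability at most
$$
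N\big(C_2r\ell_1\rho/T^2\big)^r+N^2\delta\qquad\text{and}\qquad N(\ell_0\rho)^r
$$
respectively. Each of the three quantities raised to the power $r$ is at most $\Lambda^{O(1)}HK/L\le\exp(-9\Lambda^{3/4})$, so its $r$th power is at most $N^{-9}$. Summing over $a$ and $d$ proves the claim.

Fix an outcome satisfying (i)--(iii), and let $d\in\cA$ and $X\le N$. The sum of $f(n)$ over the multiples $n\le X$ of $d$ is the value at $X$ of $G+\sum_k(V_{dk}+M_{dk})$. By (\ref{mobius}), this function equals
$$
\big(G-P^{(1)}\big)+\big(Z-P^{(2)}\big)+\Big(\sum_{k>K}V_{dk}-\widetilde V\Big)+\sum_{k\le K}\big(V_{dk}-U_{dk}\big)+M_d .
$$
We bound the five terms in turn.
\begin{itemize}
\item By (\ref{gsum}), the first is $\ll\log(2\ell_2/d)\ll\log H+\Lambda^{3/4}$.
\item By (ii), $P^{(2)}$ interpolates $Z$ along a partition with no bad interval, so the second is at most $10T$ in absolute value.
\item By (iii), the third is at most $2$ in absolute value.
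\item By (i), $u_J=\int_JU_a'$ for every complete cell of every layer $a$. Hence $V_a=U_a$ at the left endpoint of every cell, and $|V_a-U_a|\le2/K$ throughout $[0,N]$. The fourth term is thus at most $2$ in absolute value.
\item By (\ref{six}), the fifth is at most $6$ in absolute value.
\end{itemize}
This proves Lemma \ref{construction}. \qed

\section{Proof of Lemma \ref{ample}}\label{sieve}

We use a standard consequence of the fundamental lemma of the sieve.

\begin{thmB}[see \cite{HR}, Theorem 2.5]
There are absolute constants $B\ge1$ and $c>0$ with the following property. If $y$ is large and $H\ge y^B$, then in any block of $H$ consecutive integers, each of the classes $1$ and $2$ (mod $3$) contains at least $cH/\log y$ integers with no prime factor up to $y$.
\end{thmB}

Since $c/\log y\ge\exp(-\sqrt{\log N})$, the first part of Lemma \ref{ample} follows at once.

For the second part, put $u:=(\log N)^{1/4}$ and $\beta:=e^{-u/2}$. Include each prime of $(y,N]$ in $\cP$ independently with probability $\beta$. By Mertens' estimate, the expected value of $\sum_{p\in\cP}1/p$ is $\ll\beta\log\log N$. So this sum is at most $e^{-u/3}$ with probability $1-o(1)$.

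Call $b\le N$ {\em rough} if it has no prime factor up to $y$, and say that it {\em survives} if all its prime factors lie in $\cP$. A rough number has at most $\log N/\log y=u$ prime factors, so it survives with probability at least
$$
\beta^u=\exp\big(-\tfrac12\sqrt{\log N}\big).
$$
Let $R$ be the set of rough numbers in one class (mod $3$) in a block of at most $y$ consecutive integers. Its elements are pairwise coprime, and hence survive independently. If $|R|\ge\sqrt y$, Chernoff's inequality shows that at least $\beta^u|R|/2$ of them survive, except with probability at most $\exp(-\beta^u\sqrt y/8)\le N^{-3}$. There are at most $2N^2$ such sets $R$, so with probability $1-o(1)$ this holds for all of them.

Now cut a block of $H$ consecutive integers in $[1,N]$ into at most $2H/y$ blocks of at most $y$ integers, and fix a class $1$ or $2$ (mod $3$). The blocks with $|R|<\sqrt y$ account for at most $2H/\sqrt y$ rough numbers. By Theorem B, the number of survivors is therefore at least
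$$
\frac{\beta^u}{2}\Big(\frac{cH}{\log y}-\frac{2H}{\sqrt y}\Big)\ge H\exp\big(-\sqrt{\log N}\big).
$$
Hence some choice of $\cP$ has both of the required properties. \qed

\section{Upper bounds on the discrepancy}\label{final}

\begin{proof}[Proof of Theorem \ref{smooth}]
After adjusting the implied constant, we may assume that $N$ and $y$ are large. Put $H=\lceil y^B\rceil$. If $H>N$ then $\log N\ll\log y$, and $f=g$ suffices by (\ref{gsum}). Otherwise the primes in $(y,N]$ are $(H,N)$-ample by Lemma \ref{ample}. None of them divides a $y$-smooth number, and $\log H\ll\log y$, so Lemma \ref{construction} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $N_j:=2^{2^j}$ and $y_j:=\exp\big((\log N_j)^{3/4}\big)$, and fix a large $j_0$. For each $j>j_0$, Lemmas \ref{construction} and \ref{ample} provide a set $\cP_j$ of primes in $(y_j,N_j]$ and signs $f_j$ on $\{1,\dots,N_j\}$ such that
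$$
\sum_{p\in\cP_j}\frac1p\le\exp\Big(-\tfrac13(\log N_j)^{1/4}\Big)
\qquad\text{and}\qquad
|S_{f_j}(d,n)|\ll(\log N_j)^{3/4}.
$$
The second bound holds whenever $dn\le N_j$ and $d$ has no prime factor in $\cP_j$.

Let $\cP:=\bigcup_{j>j_0}\cP_j$, so that $\sum_{p\in\cP}1/p$ converges. Define $f:=f_j$ on $(N_{j-1},N_j]$ for $j>j_0$, and $f:=g$ on $[1,N_{j_0}]$.

Let $d$ be as in the theorem, and split $S_f(d,n)$ according to these ranges. The initial range contributes $O(1)$. The range $(N_{j-1},N_j]$ contributes only if $d\le N_j$ and $N_{j-1}<dn$. In that case every prime of $\cP_j$ exceeds $y_j\ge\exp\big((\log d)^{3/4}\big)$, so none of them divides $d$. The contribution is a difference of two sums of $f_j$ with difference $d$, and is therefore $\ll(\log N_j)^{3/4}$. These bounds increase geometrically with $j$, and only indices with $N_j=N_{j-1}^2<(dn)^2$ occur. Hence
$$
|S_f(d,n)|\ll(\log 2dn)^{3/4}. \qedhere
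$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCC} P. Borwein, S. K. K. Choi and M. Coons, {\em Completely multiplicative functions taking values in $\{-1,1\}$}, Trans. Amer. Math. Soc. {\bf 362} (2010), 6279--6291.

\bibitem{E57} P. Erd\H{o}s, {\em Some unsolved problems}, Michigan Math. J. {\bf 4} (1957), 291--300.

\bibitem{E81} P. Erd\H{o}s, {\em On the combinatorial problems which I would most like to see solved}, Combinatorica {\bf 1} (1981), 25--42.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\em Sieve Methods}, Academic Press, London, 1974.

\bibitem{Hit} P. Hitczenko, {\em Upper bounds for the $L_p$-norms of martingales}, Probab. Theory Related Fields {\bf 86} (1990), 225--238.

\bibitem{Mad} W. G. Madow, {\em On the theory of systematic sampling, II}, Ann. Math. Statist. {\bf 20} (1949), 333--354.

\bibitem{McN} R. McNamara, {\em Dynamical methods for the Sarnak and Chowla conjectures}, Ph.D. thesis, University of California, Los Angeles, 2021.

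\bibitem{NT} A. Nikolov and K. Talwar, {\em On the hereditary discrepancy of homogeneous arithmetic progressions}, Proc. Amer. Math. Soc. {\bf 143} (2015), 2857--2863.

\bibitem{Pin} I. Pinelis, {\em Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. {\bf 22} (1994), 1679--1706.

\bibitem{Tao} T. Tao, {\em The Erd\H{o}s discrepancy problem}, Discrete Analysis 2016:1.

\end{thebibliography}

\end{document}
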